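\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\osc{\operatorname{osc}}
\newcommand\R{\mathbb{R}}
\newcommand\cD{\mathcal{D}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\title{Heat-kernel estimates in the semi-elliptic setting:\\ The sharp range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E. Randles and L. Saloff-Coste proved off-diagonal heat kernel estimates, under three hypotheses, for self-adjoint operators comparable to a positive-homogeneous operator. We show that their third hypothesis can be replaced by the on-diagonal estimate, which is necessary as well as sufficient. We then consider divergence-form operators of order $2m_j$ in the $j$th variable. If $\sum_j1/2m_j\le1$, the estimates hold for bounded measurable coefficients on every open set. On $\R^d$, they hold when the coefficients are measurable in a group $J$ of variables and have small mean oscillation in the others, provided that $\sum_{j\in J}1/2m_j\le1$. Both conditions are sharp for every choice of the orders.
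\end{abstract}

\noindent{\small\bf Mathematics Subject Classification:} Primary 35K08; Secondary 35K25, 35H30\\

\noindent{\small\bf Keywords:} Heat kernel estimates, semi-elliptic operators, measurable coefficients, Legendre-Fenchel transform.

\section{Introduction}

In \cite{D95}, E. B. Davies proved Gaussian estimates for self-adjoint elliptic operators of order $2m$ on $\R^d$ with bounded measurable coefficients when $d<2m$. On the whole space, the case $d=2m$ was settled in \cite{AMT,ER}. In higher dimensions there are counterexamples \cite{D97,DG,M68}, but the estimates survive when the leading coefficients have vanishing mean oscillation \cite{AQ}; see also \cite{Z}.

E. Randles and L. Saloff-Coste \cite{RS} extended Davies' method to operators $H$ comparable to a positive-homogeneous operator $\Lambda$, which has order $2m_j$ in the $j$th variable. The role of $d/2m$ is then played by the homogeneous order $\mu=\sum_j1/2m_j$. Their main result, Theorem 8.2 of \cite{RS}, is the estimate
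\begin{equation}\label{G}\tag{G}
|K_H(t,x,y)|\le\frac{C}{t^{\mu}}\exp\left(-ctR^{\#}\left(\frac{x-y}{t}\right)+Mt\right),
\end{equation}
where $R^\#$ is the Legendre-Fenchel transform of the symbol $R$ of $\Lambda$. It rests on three hypotheses. The first two hold for divergence-form operators with measurable coefficients. The third concerns perturbations of a power of $H$ and is automatic when $\mu<1$. For $\mu\ge1$, it is verified in \cite{RS} only on the whole space, for smooth coefficients and a constant principal part. The authors expect \eqref{G} to hold for measurable coefficients when $\mu=1$, and they ask how little smoothness is needed in general. Operators with H\"older continuous coefficients are treated by the parametrix method in \cite{RS17}.

To illustrate what is left open, consider on $\R^3$ the operators
\[
\Lambda_1=-\partial_1^2+\partial_2^4+\partial_3^4\qquad\mbox{and}\qquad\Lambda_2=-\partial_1^2-\partial_2^2+\partial_3^4,
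\]
of homogeneous orders $1$ and $5/4$. When measurable coefficients are inserted in either one, the results of \cite{RS} do not apply, and neither do the elliptic counterexamples. We shall see that \eqref{G} always holds in the first case, on any open set. In the second case it can fail, even for real coefficients, but it holds on $\R^3$ if the coefficients are uniformly continuous in any one of the three variables.

Our first result, Theorem \ref{thm:main}, says that under the first two hypotheses of \cite{RS} the estimate \eqref{G} is \emph{equivalent} to its on-diagonal part. For second-order operators this principle is due to Grigor'yan \cite{G} and, in abstract form, to Coulhon and Sikora \cite{CS}. Our iteration is in the spirit of \cite{G} and of Coulhon's extrapolation argument \cite{Co}, but it is run on Davies' twisted semigroups and works for any order. A different abstract criterion for higher-order operators, based on local hypoelliptic estimates at every scale, is given by Street \cite{Str}.

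We then turn to the super-semi-elliptic operators of \cite{RS}. Theorem \ref{thm:critical} proves \eqref{G} for $\mu=1$ on an arbitrary open set, with Dirichlet conditions. To our knowledge this is new even for elliptic operators with complex Hermitian coefficients. The H\"older-Gaussian estimates of \cite{BCE}, for second-order operators, require geometric conditions on the set. The closest results we know on arbitrary sets are the boundedness theorems of Frehse \cite{F70} and Voitovich \cite{V} for real isotropic equations in the critical dimension. We adapt Maz'ya's idea \cite{M02} of testing the equation against the solution multiplied by a fundamental solution.

Theorem \ref{thm:partial} addresses the question of smoothness. On $\R^d$, for any $\mu$, the coefficients may be merely measurable in a group of variables contributing at most $1$ to $\mu$, if their mean oscillation in the other variables is small. Conditions of this type come from the $L^p$ theory of isotropic equations: see \cite{DK} for one measurable direction and any order, and \cite{DKr} for two directions and second-order equations in non-divergence form. The proof combines a Campanato-type freezing of coefficients with Meyers' higher integrability \cite{Me}.

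Finally, Theorem \ref{thm:counter} shows that the threshold $1$ is sharp for every choice of orders and every group of variables. The earlier counterexamples known to us \cite{D97,DG,F08,HMM,M68} are isotropic and rely on rotational symmetry. In its absence, we use a Hahn-Banach argument like that of Sullivan \cite{Su}, together with oscillatory corrections of the kind introduced by Nash \cite{Na}. All operators in this article are scalar and self-adjoint, and we do not study the continuity of $K_H$.

\section{Preliminaries}

Every positive-homogeneous operator is semi-elliptic in suitable linear coordinates \cite[Proposition 3.3]{RS}, and we work in these coordinates. Fix positive integers $\mathbf m=(m_1,\dots,m_d)$. Put $D_j=i\partial_j$, $E=\operatorname{diag}(1/2m_1,\dots,1/2m_d)$ and
\[
[\gamma]=\sum_j\frac{\gamma_j}{2m_j},\qquad\mu=\operatorname{tr}E,\qquad n=2\max_jm_j,\qquad\sigma=\min\{\tfrac12-[\gamma]:[\gamma]<\tfrac12\},
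\]
where $\gamma$ denotes a multi-index. Note that $0<\sigma\le1/n$. We use the boxes $B_r=r^E(-1,1)^d$ and the function $\rho(x)=\sum_jx_j^{2m_j}$. It satisfies $\rho(t^Ex)=t\rho(x)$, and $\rho^{-s}$ is locally integrable when $s<\mu$.

The reference operator $\Lambda$ is a combination of the $D^\gamma$ with $[\gamma]=1$ whose symbol $R$ is positive away from the origin. By homogeneity $R\asymp\rho$, and so
\begin{equation}\label{eq:R}
|\xi^\gamma|\le CR(\xi)^{[\gamma]},\qquad R(\pm s\xi)\le Cs^nR(\xi)\quad(s\ge1).
\end{equation}
The transform $R^\#(x)=\sup_\lambda\{\lambda\cdot x-R(\lambda)\}$ satisfies $tR^\#(x/t)=R^\#(t^{-E}x)$. For every $c>0$ we have $(cR)^\#\asymp R^\#$ and $e^{-cR^\#}\in L^1$ \cite[Appendix A]{RS}.

For an open set $\Omega\subseteq\R^d$, let $W(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in the norm $\sum_{[\alpha]\le1/2}\|D^\alpha f\|_2$. We extend its elements by zero and put $Q_\Lambda(f)=\int R|\hat f|^2$. By \cite[Lemma 5.3]{RS},
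\begin{equation}\label{eq:GN}
\|f\|_\infty\le CQ_\Lambda(f)^{\mu/2}\|f\|_2^{1-\mu}\qquad(f\in W(\Omega))\quad\mbox{if }\mu<1.
\end{equation}

We say that $H$ \emph{satisfies} \eqref{G} if there are $C,c>0$ and $M\ge0$ such that, for each $t>0$, the operator $e^{-tH}$ has an integral kernel obeying \eqref{G} for almost all $x,y\in\Omega$. In that case $e^{-H}$ maps $L^2$ to $L^\infty$, and $e^{-tH}$ is bounded on $L^\infty$ uniformly for $t\le1$. The identity $v=e^{-H}v+\int_0^1e^{-tH}Hv\,dt$ then shows that
\begin{equation}\label{eq:bounded}
v\in\Dom(H)\mbox{ and }Hv\in L^\infty\quad\Longrightarrow\quad v\in L^\infty.
\end{equation}

\section{Weighted Sobolev spaces}

Let $w(x)=\exp(\tau\sqrt{1+|x|^2})$, where $\tau\in(0,1]$ will be fixed in Lemma \ref{lem:meyers}. For $k\in\R$, let $L^q_k$ be the space on $\R^d$ with norm $\|f\|_{q,k}=\|w^kf\|_q$. For $1<q<\infty$, put
\[
X^q_k=\{f:D^\alpha f\in L^q_k\mbox{ for }[\alpha]\le\tfrac12\},\qquad Y^q_k=\Big\{\sum_{[\alpha]\le1/2}D^\alpha f_\alpha:f_\alpha\in L^q_k\Big\},
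\]
with the natural norm and the quotient norm, respectively. Then $Y^q_k$ is the dual of $X^{q'}_{-k}$. By Leibniz's rule, multiplication by $w^k$ maps $X^q_k$ and $Y^q_k$ isomorphically onto $X^q_0$ and $Y^q_0$. We denote by $K^0_t(x)=t^{-\mu}K^0_1(t^{-E}x)$ the convolution kernel of $\exp(-t\sum_jD_j^{2m_j})$; it is a Schwartz function. The following embeddings are classical.

\begin{lemma}\label{lem:embed}
Let $1<q<\infty$.
\begin{enumerate}
\item Suppose that $[\gamma]\le1/2$, $1\le q_1\le\infty$ and $\mu(1/q-1/q_1)<1/2-[\gamma]$. Then $D^\gamma:X^q_k\to L^{q_1}_{k'}$ is bounded for $k'<k$, and also for $k'=k$ if $q_1\ge q$.
\item Let $n_1,\dots,n_d$ be positive integers with $\sum_j1/n_j<q$. Then for some $\delta>0$ we have $\|f\|_{C^\delta(\R^d)}\le C(\|f\|_q+\sum_j\|D_j^{n_j}f\|_q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first item, we may assume by H\"older's inequality that $q_1\ge q$ and $k=k'$, and then by Leibniz's rule that $k=0$. We have
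\[
f=\int_0^\infty e^{-t}\Big(K^0_t*f+\sum_jD_j^{m_j}K^0_t*D_j^{m_j}f\Big)\,dt.
\]
Young's inequality gives $\|D^\beta K^0_t*g\|_{q_1}\le Ct^{-[\beta]-\mu(1/q-1/q_1)}\|g\|_q$, and the first item follows. For the second, use the same formula with $n_j$ in place of $m_j$ and $q_1=\infty$. Taking an increment over a vector $y$ multiplies the bound by at most $C|y|^\delta(1+t^{-\delta/2})$, and the integral still converges for small $\delta$.
\end{proof}

\section{The hypotheses}

Let $Q$ be a closed symmetric form on $L^2(\Omega)$ with domain $W(\Omega)$ and associated operator $H$. The first two hypotheses of \cite{RS} are the following.

\begin{hypothesis}\label{h1}
For $f\in W(\Omega)$, $\frac12Q_\Lambda(f)\le Q(f)\le C(Q_\Lambda(f)+\|f\|_2^2)$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
There are $M_0>0$ and a family $\mathcal E$ of smooth maps $\phi:\Omega\to\R^d$, each bounded together with all its derivatives, with two properties. For all $x,y\in\Omega$, some $\phi\in\mathcal E$ has $\phi(x)-\phi(y)=x-y$. For all $\phi\in\mathcal E$, $\lambda\in\R^d$ and $f\in W(\Omega)$,
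\[
|Q(e^{-\lambda\cdot\phi}f,e^{\lambda\cdot\phi}f)-Q(f)|\le\tfrac14\big(Q(f)+M_0(1+R(\lambda))\|f\|_2^2\big).
\]
\end{hypothesis}

\noindent Under these hypotheses, the twisted semigroup $T_t^{\lambda,\phi}=e^{\lambda\cdot\phi}e^{-tH}e^{-\lambda\cdot\phi}$ satisfies
\begin{equation}\label{eq:twist}
\|T_t^{\lambda,\phi}\|_{2\to2}\le\exp(M_0(1+R(\lambda))t/4)
\end{equation}
by \cite[Lemma 7.1]{RS}. The third hypothesis of \cite{RS} involves the least integer $\kappa>\mu$ and the operators $H_{\lambda,\phi}=e^{\lambda\cdot\phi}He^{-\lambda\cdot\phi}$. It asks that $\Dom(H_{\lambda,\phi}^\kappa)\subseteq\Dom(Q_{\Lambda^\kappa})$ and that, on the smaller domain,
\begin{equation}\label{eq:h3}
Q_{\Lambda^\kappa}(f)\le C\big(|\langle H^\kappa_{\lambda,\phi}f,f\rangle|+(1+R(\lambda))^\kappa\|f\|_2^2\big)
\end{equation}
uniformly in $\lambda$ and $\phi$. We shall not assume this.

\section{Off-diagonal estimates}

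In this section we show that an on-diagonal bound passes automatically to the twisted semigroups.

\begin{lemma}\label{lem:extra}
Let $\psi$ be a bounded real measurable function on $\Omega$ and let $t>0$. Suppose that, for $0<r\le t$ and $s\ge1$,
\[
\|e^{s\psi}e^{-rH}e^{-s\psi}\|_{2\to2}\le e^{C_1s^nr/t}\qquad\mbox{and}\qquad\|e^{-rH}\|_{1\to2}\le C_2r^{-\mu/2}.
\]
Then $\|e^\psi e^{-tH}e^{-\psi}\|_{1\to2}\le C_22^{n\mu/2}e^{1+2^nC_1}t^{-\mu/2}$.
\end{lemma}
\begin{proof}
Let $f\in L^1\cap L^2$ vanish outside $\{b-1<\psi\le b\}$ for some $b$. Put $t_j=2^{-nj}t$ and $N_j=\|e^{2^j\psi}e^{-t_jH}f\|_2$. We use the Cauchy-Schwarz inequality, and then the first assumption with $s=2^{j+1}$ and $r=t_j-t_{j+1}$, to get
\[
N_j^2\le\|e^{-t_jH}f\|_2\,\|e^{2^{j+1}\psi}e^{-t_jH}f\|_2\le2^{jn\mu/2}\,Z\,N_{j+1},
\]
where $Z=C_2e^{2^nC_1}t^{-\mu/2}\|f\|_1$. Iterating,
\[
N_0\le N_l^{2^{-l}}\prod_{j<l}\big(2^{jn\mu/2}Z\big)^{2^{-j-1}}.
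\]
The first assumption also gives $N_l\le e^{C_1+2^lb}\|f\|_2$. Since $\sum_{j\ge0}2^{-j-1}=\sum_{j\ge0}j2^{-j-1}=1$, letting $l\to\infty$ yields $N_0\le2^{n\mu/2}Ze^b$. Now $e^b\|f\|_1\le e\|e^\psi f\|_1$, so the desired bound holds for the function $e^\psi f$. A general $f\in L^1\cap L^2$ is a finite sum of such functions with disjoint supports, and the triangle inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ satisfy Hypotheses \ref{h1} and \ref{h2}. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\|\mathbf 1_{[0,s]}(H)\|_{2\to\infty}\le Cs^{\mu/2}$ for $s\ge1$.
\item $\|e^{-tH}\|_{2\to\infty}\le Ct^{-\mu/2}$ for $0<t\le1$.
\item For all $t>0$, $\lambda\in\R^d$ and $\phi\in\mathcal E$,
\[
\|T^{\lambda,\phi}_t\|_{1\to\infty}\le C\big(t^{-1}+1+R(\lambda)\big)^\mu\sup_{0\le r\le t}\|T^{\lambda,\phi}_r\|_{2\to2}.
\]
\item $H$ satisfies \eqref{G}.
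\end{enumerate}
The constants in \eqref{G} depend only on $R$, $M_0$ and the constant in (a).
\end{theorem}
\begin{proof}
Assume (a). Decomposing the spectrum into $[0,1/t]$ and the intervals $(2^{j-1}/t,2^j/t]$, we obtain
\[
\|e^{-tH}\|_{2\to\infty}\le Ct^{-\mu/2}\Big(1+\sum_{j\ge1}2^{j\mu/2}e^{-2^{j-1}}\Big),
\]
which is (b). Conversely, (b) gives (a) because $\|e^{H/s}\mathbf 1_{[0,s]}(H)\|_{2\to2}\le e$.

Assume (b) and put $t_0=\frac12(t^{-1}+1+R(\lambda))^{-1}\le\frac12\min(t,1)$. By \eqref{eq:R}, \eqref{eq:twist} and duality, Lemma \ref{lem:extra} applies at time $t_0$ to $\psi=\pm\lambda\cdot\phi$, with constants independent of $t$, $\lambda$ and $\phi$. The adjoint of $T_{t_0}^{\lambda,\phi}$ is $T_{t_0}^{-\lambda,\phi}$, so both $\|T_{t_0}^{\lambda,\phi}\|_{1\to2}$ and $\|T_{t_0}^{\lambda,\phi}\|_{2\to\infty}$ are at most $Ct_0^{-\mu/2}$. Writing $t=t_0+(t-2t_0)+t_0$ gives (c).

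Assume (c) and fix $t$. By \eqref{eq:twist} and the Dunford-Pettis theorem, $e^{-tH}$ has a kernel, and for each $\lambda$ and $\phi$,
\[
|K_H(t,x,y)|\le Ct^{-\mu}\exp\big(-\lambda\cdot(\phi(x)-\phi(y))+M(1+R(\lambda))t\big)
\]
almost everywhere, with $M=1+M_0/4$. The set $\R^d\times\mathcal E$ is separable when $\mathcal E$ has the topology of locally uniform convergence. Hence one null set serves for all $\lambda$ and $\phi$. Choose $\phi$ with $\phi(x)-\phi(y)=x-y$ and minimize over $\lambda$. The exponent becomes $-t(MR)^\#((x-y)/t)+Mt$, and (d) follows.

Finally, (d) gives (b) upon integrating $|K_H(t,x,y)|^2$ in $y$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains Theorem 8.2 of \cite{RS}. Indeed, the single case $\lambda=0$ of \eqref{eq:h3}, combined with \eqref{eq:GN} for $\Lambda^\kappa$, gives (a). The third hypothesis is not necessary for \eqref{G}. For example, let $H=-\partial_1a(x_1)\partial_1-\partial_2^2$ on $\R^2$, where $a$ takes different positive constant values on the two half-lines. Then $\kappa=2$, but $\Dom(H^2)$ contains functions for which $\partial_1f$ has a jump.
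\end{remark}

\begin{remark}
By (c), any exponential rate proved in $L^2$ passes to the kernel at the cost of a polynomial factor, whatever the value of $\mu$. Such rates are the source of the sharp constants in \cite{BD,BK}.
\end{remark}

\begin{remark}
Hypotheses \ref{h1} and \ref{h2} alone do not imply \eqref{G} when $\mu=1$. On the disc $\{|x|<1/e\}\subseteq\R^2$, let $H=-\Delta-\frac9{100}(|x|\log|x|)^{-2}$. Leray's inequality $\int|\nabla f|^2\ge\frac14\int|f|^2(|x|\log|x|)^{-2}$ gives Hypothesis \ref{h1}. Hypothesis \ref{h2} holds as it does for $-\Delta$, since twisting leaves the potential unchanged. However, a cut-off of the solution $|\log|x||^{1/10}$ violates \eqref{eq:bounded}.
\end{remark}

\section{Super-semi-elliptic operators}

Following \cite{RS}, we consider on $W(\Omega)$ the forms
\begin{equation}\label{eq:Q}
Q(f,g)=\sum_{[\alpha],[\beta]\le1/2}\int_\Omega a_{\alpha\beta}D^\alpha f\,\overline{D^\beta g}\,dx
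\end{equation}
and their operators $H=\sum D^\beta a_{\alpha\beta}D^\alpha$. The \emph{principal} coefficients are those with $[\alpha]=[\beta]=1/2$, and we denote their matrix by $a(x)$. The form and the operator are called \emph{super-semi-elliptic} if the following conditions hold.
\begin{enumerate}[label=(C.\arabic*)]
\item The $a_{\alpha\beta}$ are measurable and bounded by a constant $\Gamma$.
\item The matrix $(a_{\alpha\beta}(x))$ is Hermitian.
\item There are a real symmetric matrix $A=(A_{\alpha\beta})_{[\alpha]=[\beta]=1/2}$ and $C_*\ge1$ such that $R(\xi)=\sum A_{\alpha\beta}\xi^{\alpha+\beta}$ is positive for $\xi\ne0$ and $\frac34A\le a(x)\le C_*A$ almost everywhere.
\end{enumerate}
In particular, $a(x)\ge0$. By Propositions 11.1 and 11.3 of \cite{RS} and their proofs, $Q$ satisfies Hypotheses \ref{h1} and \ref{h2} after a constant is added to $a_{00}$, and all constants involved depend only on $\mathbf m,A,C_*,\Gamma$. Adding a constant changes only $M$ in \eqref{G}, so we assume that this has been done. It remains to decide when condition (a) of Theorem \ref{thm:main} holds.

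Given $x_0\in\R^d$ and $r>0$, write $f_r(x)=f(x_0+r^Ex)$. The equation $Hu=f$ becomes
\begin{equation}\label{eq:scaled}
(L_r+L_r')u_r=rf_r\qquad\mbox{in }r^{-E}(\Omega-x_0).
\end{equation}
Here $L_r$ consists of the principal terms and has matrix $a_r$. The operator $L_r'$ consists of the other terms; its coefficients $r^{1-[\alpha+\beta]}(a_{\alpha\beta})_r$ are bounded by $\Gamma r^\sigma$ when $r\le1$.

If $H$ has only principal terms, the heat kernel of $L_t$ at time $1$ is $t^\mu K_H(t,x_0+t^Ex,x_0+t^Ey)$. Therefore, as in \cite[Section 9]{RS}, an estimate \eqref{G} which is uniform over all the $L_t$ holds for $H$ with $M=0$. This will account for the last assertions of Theorems \ref{thm:critical} and \ref{thm:partial}.

We need the following weighted version of Meyers' estimate.

\begin{lemma}\label{lem:meyers}
There are $p>2$ and $\tau,\epsilon_0\in(0,1]$, depending only on $\mathbf m,A,C_*$, with the following property. Let $S=\sum D^\beta a_{\alpha\beta}D^\alpha$ on $\R^d$ satisfy (C.3) and have non-principal coefficients bounded by $\epsilon_0$. Then $1+S:X^q_k\to Y^q_k$ is invertible for $2\le q\le p$ and $|k|\le4$. The inverses are uniformly bounded and agree on common domains, and $L^2_k$ embeds in $Y^p_k$. The exponent $p$ may be taken arbitrarily close to $2$.
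\end{lemma}
\begin{proof}
Let $\mathcal B=(1+\Lambda)^{1/2}$. By \eqref{eq:R} and the Marcinkiewicz multiplier theorem \cite[Chapter IV]{St}, $D^\alpha\mathcal B^{-1}$ is bounded on $L^q$ for $[\alpha]\le1/2$ and $1<q<\infty$. Since $\mathcal B=\mathcal B^{-1}+\sum A_{\alpha\beta}(\mathcal B^{-1}D^\beta)D^\alpha$, it follows that $\mathcal B$ is an isomorphism from $X^q_0$ to $L^q$ and, by duality, from $L^q$ to $Y^q_0$.

Let $L$ be the principal part of $S$. The operator $S_0=\mathcal B^{-1}(1+L)\mathcal B^{-1}$ is bounded on $L^4$, and $\frac34\le S_0\le C_*$ on $L^2$. By the Riesz-Thorin theorem, $\|1-S_0/C_*\|_{q\to q}\le1-1/(2C_*)$ for $2\le q\le p$, if $p$ is close to $2$. So $1+L:X^q_0\to Y^q_0$ has a uniformly bounded inverse.

For $|k|\le5$, Leibniz's rule shows that $w^kSw^{-k}-L$ has norm $O(\tau+\epsilon_0)$ between these spaces. This gives invertibility when $\tau$ and $\epsilon_0$ are small. The inverses agree because the spaces $X^q_k$ with $|k|\le4$ all lie in $X^2_{-5}$, on which $1+S$ is injective. Lastly, for $p$ close to $2$, Lemma \ref{lem:embed} gives $X^{p'}_{-k}\subseteq L^2_{-k}$, and hence $L^2_k\subseteq Y^p_k$.
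\end{proof}

\subsection{When $\mu\le1$}

In the next three statements we assume that $\mu=1$. We take $p$ in Lemma \ref{lem:meyers} so that $1/p=1/2-4\epsilon$ with $0<4\epsilon<\sigma$, and we define $q$ by $1/q=1/2+\epsilon$. By Lemma \ref{lem:embed}, $w^kg$ is bounded and H\"older continuous for $g\in X^p_k$. We also put $\Pi_\delta(r)=\min(r^\delta,r^{-\delta})$, so that $\int_0^\infty\Pi_\delta(r)\,dr/r=2/\delta$.

\begin{lemma}\label{lem:product}
For $[\beta]\le1/2$,
\[
\|D^\beta(fg)-gD^\beta f\|_{q',1}\le C\|f\|_{X^q_{-1}}\|g\|_{X^p_4}.
\]
Consequently, $\|fg\|_{X^2_{1/2}}\le C\|f\|_{X^2_{-1/2}}\|g\|_{X^p_4}$, and multiplication by $g\in X^p_4$ preserves $W(\Omega)$ for every open set $\Omega$.
\end{lemma}
\begin{proof}
The expression to be estimated is a combination of the products $D^\gamma f\,D^{\beta-\gamma}g$ with $\gamma\le\beta$ and $\gamma\neq\beta$. Put $1/q_1=[\gamma]+2\epsilon$ and $1/q_2=1/2-[\gamma]-3\epsilon>0$. Lemma \ref{lem:embed} gives $D^\gamma f\in L^{q_1}_{-2}$ and $D^{\beta-\gamma}g\in L^{q_2}_3$, and $1/q_1+1/q_2=1/q'$. This proves the first estimate.

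The second follows because $X^2_{-1/2}\subseteq X^q_{-1}$, $L^{q'}_1\subseteq L^2_{1/2}$ and $w^4g$ is bounded. For the last assertion, multiplication by $g$ is bounded on $X^2_0$ and sends $C_0^\infty(\Omega)$ to elements of $X_0^2$ with compact support in $\Omega$. These belong to $W(\Omega)$ by mollification.
\end{proof}

\begin{lemma}\label{lem:square}
For $u\in X^2_0$, let $u_t(x)=u(t^Ex)$ and $\omega(t)=\inf_{c\in\mathbb C}\|u_t-c\|_{X^q_{-1}}$. Then $\int_0^\infty\omega(t)^2\,dt/t\le CQ_\Lambda(u)$.
\end{lemma}
\begin{proof}
Let $[\alpha]=1/2$. The function $w^{-1}\Pi_\epsilon(\rho)^{-1/2}$ lies in $L^{1/\epsilon}$, so H\"older's inequality and a change of variables give
\[
\|D^\alpha u_t\|_{q,-1}^2\le C\int\Pi_\epsilon(\rho)|D^\alpha u_t|^2=C\int\Pi_\epsilon(\rho(x)/t)|D^\alpha u(x)|^2\,dx.
\]
Now let $[\gamma]<1/2$. Write $u_t=u'+u''$, where the Fourier transforms of $u'$ and $u''$ are carried by $\{R\ge1\}$ and $\{R<1\}$, respectively. By \eqref{eq:R},
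\[
\|D^\gamma u'\|_2^2\le C\int_{R\ge1}R^{1-\epsilon}|\widehat{u_t}|^2.
\]
On $\{R<1\}$ we have $|\xi|\le CR^\epsilon$. Since $R^{\epsilon-1}$ is locally integrable,
\[
\frac{|D^\gamma(u''-u''(0))(x)|^2}{(1+|x|)^2}\le C\Big(\int_{R<1}R^\epsilon|\widehat{u_t}|\Big)^2\le C\int_{R<1}R^{1+\epsilon}|\widehat{u_t}|^2.
\]
With $c=u''(0)$, we conclude that
\[
\|D^\gamma(u_t-c)\|_{q,-1}^2\le C\int\Pi_\epsilon(R)R|\widehat{u_t}|^2=C\int\Pi_\epsilon(tR)R|\hat u|^2.
\]
The lemma follows by integrating these estimates against $dt/t$.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $H$ be super-semi-elliptic on an open set $\Omega$, with $\mu=1$. Then $\|u\|_\infty\le C(\|u\|_2+\|Hu\|_2)$ for $u\in\Dom(H)$, where $C$ depends only on $\mathbf m,A,C_*,\Gamma$.
\end{proposition}
\begin{proof}
Put $f=Hu$ and assume that $\|u\|_2+\|f\|_2\le1$, so that $\|u\|_{X^2_0}\le C$. Extend $a$ by $A$ outside $\Omega$, and extend $f$ and the other coefficients by $0$. Let $L$ be the self-adjoint operator on $L^2(\R^d)$ with principal matrix $a$ and no other terms, and let $G_t=(1+tL)^{-1}$. Lemma \ref{lem:meyers} shows that $\Dom(L)$ embeds in the bounded continuous functions.

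Since $G_tu\to u$ in $L^2$ as $t\to0$, it suffices to bound $c(t)=(G_tu)(x_0)$ uniformly for $0<t\le1$ and $x_0\in\R^d$. After a translation, $x_0=0$. We use the notation of \eqref{eq:scaled} and write $Q_t$ for the form of $L_t$ on $\R^d$.

By Lemma \ref{lem:meyers}, the functional $h\mapsto((1+L_t)^{-1}h)(0)$ is bounded on $L^2_{-4}$. It therefore equals $\langle h,g_t\rangle$, where $\|g_t\|_{2,4}\le C$. Put $k_t=(1+L_t)^{-1}g_t$. Then
\[
\|k_t\|_{X^p_4}\le C,\qquad k_t(0)=\|g_t\|_2^2\ge0,\qquad\langle1,g_t\rangle=1,\qquad c(t)=\langle u_t,g_t\rangle.
\]
The function $k_t$ is non-negative at the origin, H\"older continuous and exponentially decaying, uniformly in $t$. Hence, for some $\delta>0$,
\begin{equation}\label{eq:lower}
\Re k_t\ge-C\,\Pi_\delta(\rho).
\end{equation}

The map $t\mapsto G_tu$ is continuously differentiable into $\Dom(L)$, with derivative $-G_tLG_tu$. Rescaling, and using that $L_t$ is self-adjoint, we find
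\[
-tc'(t)=\langle L_t(1+L_t)^{-1}u_t,g_t\rangle=Q_t(u_t,k_t).
\]
With $v_t=u_t-c(t)$, it follows that
\begin{equation}\label{eq:ode}
-\frac t2\frac d{dt}|c(t)|^2=\Re Q_t(u_t,c(t)k_t)=\Re Q_t(u_t,u_tk_t)-\Re Q_t(u_t,v_tk_t).
\end{equation}

We estimate the first term on the right using the equation. By Lemma \ref{lem:product}, $u_tk_t$ belongs to $W(t^{-E}\Omega)$ and may be used as a test function in \eqref{eq:scaled}. As $\|tf_t\|_2\le t^{1/2}$,
\[
|Q_t(u_t,u_tk_t)|\le C\big(t^{1/2}+t^\sigma\|u_t\|_{X^2_{-1/2}}\big)\|u_t\|_{X^2_{-1/2}}.
\]
If $[\gamma]=1/2$, then $\|D^\gamma u_t\|_2=\|D^\gamma u\|_2$. If $[\gamma]<1/2$ and $1/q_1=[\gamma]+\sigma/4$, then $\|D^\gamma u_t\|_{q_1}=t^{-\sigma/4}\|D^\gamma u\|_{q_1}\le Ct^{-\sigma/4}$ by Lemma \ref{lem:embed}. Thus $\|u_t\|_{X^2_{-1/2}}\le Ct^{-\sigma/4}$, and $|Q_t(u_t,u_tk_t)|\le Ct^{\sigma/2}$.

For the second term, let $\mathfrak e=\sum_{[\alpha]=[\beta]=1/2}a_{\alpha\beta}D^\alpha u\,\overline{D^\beta u}$. This function is non-negative and $\int\mathfrak e\le C$. For every constant $c$ we have
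\[
|c(t)-c|=|\langle u_t-c,g_t\rangle|\le C\|u_t-c\|_{X^q_{-1}},
\]
so that $\|v_t\|_{X^q_{-1}}\le C\omega(t)$. Since $D^\alpha v_t=D^\alpha u_t$ for $\alpha\ne0$, Lemma \ref{lem:product} and a change of variables give
\[
\Big|Q_t(u_t,v_tk_t)-\int\overline{k_t(t^{-E}x)}\,\mathfrak e(x)\,dx\Big|\le C\omega(t)^2.
\]
Inserting these estimates and \eqref{eq:lower} into \eqref{eq:ode}, we obtain
\[
-t\frac d{dt}|c(t)|^2\le Ct^{\sigma/2}+C\omega(t)^2+C\int\Pi_\delta(\rho(x)/t)\,\mathfrak e(x)\,dx.
\]
By Lemma \ref{lem:square}, the integral of the right-hand side against $dt/t$ over $(0,1)$ is at most $C$. Since $|c(1)|\le C$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:critical}
Let $\mu\le1$ and let $\Omega\subseteq\R^d$ be any non-empty open set. Every super-semi-elliptic operator on $\Omega$ satisfies \eqref{G}, with constants depending only on $\mathbf m,A,C_*,\Gamma$. If it has only principal terms, one can take $M=0$.
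\end{theorem}
\begin{proof}
Let $s\ge1$ and let $u$ be in the range of $\mathbf 1_{[0,s]}(H)$. If $\mu<1$, then \eqref{eq:GN} gives $\|u\|_\infty\le Cs^{\mu/2}\|u\|_2$. If $\mu=1$, Proposition \ref{prop:critical} applied to \eqref{eq:scaled} with $r=1/s$ gives
\[
\|u\|_\infty\le Cs^{1/2}(\|u\|_2+s^{-1}\|Hu\|_2)\le2Cs^{1/2}\|u\|_2.
\]
In both cases Theorem \ref{thm:main} applies.
\end{proof}

\subsection{When $\mu_J\le1$}

We now let $\mu$ be arbitrary and take $\Omega=\R^d$. For $J\subseteq\{1,\dots,d\}$, put $\mu_J=\sum_{j\in J}1/2m_j$ and write $x=(y,z)$, where $y=(x_j)_{j\in J}$. Given a box $B=B'\times B''$ in these variables, let $a_B(y)$ be the mean of $a(y,\cdot)$ over $B''$. For $0<r_0\le\infty$, define
\[
\osc_J(a,r_0)=\sup\Big\{\frac1{|B|}\int_B|a(y,z)-a_B(y)|\,dy\,dz:B=x_0+B_r,\ x_0\in\R^d,\ r<r_0\Big\}.
\]
This quantity imposes no regularity in $y$. It tends to $0$ with $r_0$ if, for instance, $a$ is uniformly continuous in $z$, uniformly in $y$.

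\begin{theorem}\label{thm:partial}
Suppose that $\mu_J\le1$. There is $\eta>0$, depending only on $\mathbf m,A,C_*$, such that every super-semi-elliptic operator $H$ on $\R^d$ with $\osc_J(a,r_0)\le\eta$ for some $r_0>0$ satisfies \eqref{G}. If $H$ has only principal terms and $r_0=\infty$, one can take $M=0$.
\end{theorem}
\begin{proof}
Fix $s\ge1$ and $x_0\in\R^d$. Let $\mathcal S$ be the unit ball of the range of $\mathbf 1_{[0,s]}(H)$, and note that $H\mathcal S\subseteq s\mathcal S$. Put
\[
\cN(r)=\sup_{u\in\mathcal S}\|u_r\|_{2,-1},\qquad\cO(r)=\sup_{u\in\mathcal S}\inf_{c\in\mathbb C}\|u_r-c\|_{2,-1},
\]
so that $\cO(r)\le\cN(r)\le r^{-\mu/2}$. We shall bound $\cN(r)$ along a sequence $r\to0$.

We consider $r\le r_1/s$, where $r_1\le1$ satisfies $\Gamma r_1^{\sigma/2}\le\epsilon_0$ and will be further restricted below. Put $\varepsilon=(rs)^{\sigma/2}$. The coefficients of $L_r'$ are then bounded by $\epsilon_0\varepsilon$. In this proof, $C$ depends only on $\mathbf m,A,C_*$.

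Let $u\in\mathcal S$ and $f=Hu$, so that $\|rf_r\|_{2,-1}\le\varepsilon\cN(r)$. Write $u_r=c+v$, where $c$ is the orthogonal projection of $u_r$ onto the constants in $L^2_{-1}$. Then $\|c\|_{2,-1}\le\cN(r)$ and $\|v\|_{2,-1}\le\cO(r)$. By \eqref{eq:scaled}, $(1+L_r+L_r')v=v+rf_r-L_r'c$, and Lemma \ref{lem:meyers} gives
\begin{equation}\label{eq:v}
\|v\|_{X^p_{-1}}\le C(\cO(r)+\varepsilon\cN(r)).
\end{equation}

We next freeze the coefficients in $z$. For a large $\varrho$, let $a^0(y)=(a_r)_{B_\varrho}(y)$, which is defined for almost all $y$ and satisfies (C.3). Let $L^0$ be the operator with principal matrix $a^0$ and no other terms. Put $1/q_0=1/2-1/p$ and $\mathfrak d=\|a_r-a^0\|_{q_0,-1}$. Then $\mathfrak d\le C$ and, provided that $\varrho r_1<r_0$,
\begin{equation}\label{eq:d}
\mathfrak d^{q_0}\le C\varrho^\mu\eta+C\int_{\R^d\setminus B_\varrho}w^{-q_0}.
\end{equation}
We have $L^0v=(L^0-L_r)v+rf_r-L_r'u_r$. Therefore, by H\"older's inequality and \eqref{eq:v},
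\[
\|L^0v\|_{Y^2_{-2}}\le C(\mathfrak d\,\cO(r)+\varepsilon\cN(r)).
\]
Let $T=(1+L^0)^{-1}$ and fix an integer $l$ with $2+d/l<p$. Since $v-Tv=TL^0v$, we can write $v=h+h'$, where $h=T^{l+1}v$ and $h'=(T+\dots+T^{l+1})L^0v$. By Lemma \ref{lem:meyers},
\begin{equation}\label{eq:rem}
\|h'\|_{2,-2}\le C(\mathfrak d\,\cO(r)+\varepsilon\cN(r)).
\end{equation}

The function $h$ is H\"older continuous. To see this, let $j\notin J$. The operator $T$ commutes with translations in $x_j$, and $D_jT$ is bounded on $L^2_{-1}$. Hence $D_j^\nu h=T^{l+1-\nu}(D_jT)^\nu v$ has norm at most $C\cO(r)$ in $X^p_{-1}$ for $0\le\nu\le l$. We may thus apply the second item of Lemma \ref{lem:embed} to $w^{-1}h$, with $n_j=m_j$ for $j\in J$ and $n_j=l$ otherwise, because
\[
\sum_j1/n_j\le2\mu_J+d/l<p.
\]
This yields $|h(x)-h(0)|\le C|x|^\delta w(x)\,\cO(r)$ for some $\delta>0$.

Now let $0<\theta\le2^{-n}$. Then $|\theta^Ex|\le\theta^{1/n}|x|\le|x|/2$, and so
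\[
\|h(\theta^E\cdot)-h(0)\|_{2,-1}\le C\theta^{\delta/n}\cO(r),\qquad\|g(\theta^E\cdot)\|_{2,-1}\le C\theta^{-\mu/2}\|g\|_{2,-2}
\]
for every $g$. Since $u_{\theta r}=c+v(\theta^E\cdot)$, these bounds and \eqref{eq:rem} give
\begin{align*}
\cO(\theta r)&\le C(\theta^{\delta/n}+\theta^{-\mu/2}\mathfrak d)\,\cO(r)+C\theta^{-\mu/2}\varepsilon\cN(r),\\
\cN(\theta r)&\le\cN(r)+C\theta^{-\mu/2}\cO(r).
\end{align*}
In view of \eqref{eq:d}, we can choose $\theta$, then $\varrho$ and then $\eta$ so that the coefficient of $\cO(r)$ in the first line is at most $1/2$. We then take $r_1<r_0/\varrho$. With $C'=C\theta^{-\mu/2}$, the quantity $\mathcal M=\cN+2C'\cO$ satisfies
\[
\mathcal M(\theta r)\le\big(1+2C'^2(rs)^{\sigma/2}\big)\mathcal M(r).
\]
Along the sequence $r=\theta^jr_1/s$ the product of these factors converges, and so $\cN(\theta^jr_1/s)\le C(s/r_1)^{\mu/2}$ for all $j$ and $x_0$. Lebesgue's differentiation theorem for the boxes $x_0+B_r$ now gives $\|u\|_\infty\le C(s/r_1)^{\mu/2}$ for $u\in\mathcal S$. This is condition (a) of Theorem \ref{thm:main}.
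\end{proof}

\subsection{When $\mu_J>1$}

In this subsection we construct operators for which \eqref{G} fails. Write
\[
P_j=\partial_j^{m_j},\qquad P_j^*=(-1)^{m_j}P_j,\qquad\cD u=(P_1u,\dots,P_du),\qquad\cD^*F=\sum_jP_j^*F_j.
\]
Let $e_1,\dots,e_d$ be the standard basis, and let the dot denote the bilinear product on $\mathbb C^d$. If $b(x)$ is a bounded, measurable, uniformly positive Hermitian $d\times d$ matrix, then $\cD^*b\cD$ is super-semi-elliptic, with $R$ a multiple of $\rho$.

As in the examples of De Giorgi and Maz'ya, we look for a singular homogeneous solution. Let $\cH_s$ be the space of smooth functions $f$ on $\R^d\setminus\{0\}$ with $f(2^Ex)=2^sf(x)$. We normalize $C^k$ norms on $\cH_s$ by restriction to $\{1\le\rho\le2\}$. For $f$ with compact support in $\R^d\setminus\{0\}$, put
\[
f^{(s)}(x)=\sum_{k\in\mathbb Z}2^{-ks}f(2^{kE}x).
\]
Then $P_j(f^{(s)})=(P_jf)^{(s-1/2)}$, and $f^{(s)}g=(fg)^{(s+s')}$ for $g\in\cH_{s'}$.

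We want $u$ and $F$ with $\cD^*F=0$ and $F\cdot\overline{\cD u}>0$. The next lemma shows that an arbitrarily small change of $u$ makes new values of $F\cdot\cD u$ available.

\begin{lemma}\label{lem:osc}
Let $j,k,l$ be distinct indices. Let $u$ be real and smooth on a ball $O$, put $g=\cD u$, and suppose that $g_j$ does not vanish on $O$. For real $\psi,\zeta\in C_0^\infty(O)$, put
\[
V=\psi\,(g_ke_j-g_je_k),\qquad h[u]=V\cdot\cD\zeta-\zeta\,\cD^*V.
\]
Then there are real $\varphi_N\in C_0^\infty(O)$ and $F_N\in C_0^\infty(O)^d$ with $\cD^*F_N=0$ such that, as $N\to\infty$, $\varphi_N\to0$ in $C^n$ and $F_N\cdot\cD(u+\varphi_N)\to h[u]$ uniformly.
\end{lemma}
\begin{proof}
For a complex field $c\in C_0^\infty(O)^d$ with $c_l=0$, put $\Phi=(-iN)^{-m_l}e^{iNx_l}c$ and
\[
\mathcal F_Nc=P_l^*\Phi-(\cD^*\Phi)e_l=e^{iNx_l}\Big[\Big(1+\frac{\partial_l}{iN}\Big)^{m_l}c-\Big(\frac iN\Big)^{m_l}(\cD^*c)\,e_l\Big].
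\]
The first expression shows that $\cD^*\mathcal F_Nc=0$. The second shows that
\[
\mathcal F_Nc\cdot g=e^{iNx_l}(c\cdot g+N^{-1}S_Nc),
\]
where $S_N$ is a differential operator whose coefficients are smooth in $x$ and polynomial in $1/N$. For scalar $f$ let $If=(f/g_j)e_j$, so that $If\cdot g=f$, and put
\[
c_N=\sum_{\nu=0}^{n+1}(-N^{-1}IS_N)^\nu V.
\]
Then $c_N=V+O(1/N)$ together with all derivatives. Because $V\cdot g=0$, the terms of $c_N\cdot g+N^{-1}S_Nc_N$ cancel in pairs except for the last, and $\mathcal F_Nc_N\cdot g=O(N^{-n-2})$. Set
\[
F'=N^{n+1}\Re\mathcal F_Nc_N,\qquad\varphi_N=2N^{-n-1}\zeta\cos(Nx_l).
\]
Then $F'\cdot g=O(1/N)$ and $\|\varphi_N\|_{C^n}=O(1/N)$. Treating the $l$th component separately from the others, we find
\begin{align*}
F'\cdot\cD\varphi_N&=2(V\cdot\cD\zeta)\cos^2(Nx_l)-2\zeta(\cD^*V)\cos^2(Nx_l+m_l\pi/2)+O(1/N)\\
&=h[u]+f\cos(2Nx_l)+O(1/N),
\end{align*}
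where $f=V\cdot\cD\zeta-(-1)^{m_l}\zeta\,\cD^*V$. Finally, the field $F''=\Re\mathcal F_{2N}If$ is bounded uniformly in $N$, and $F''\cdot g=f\cos(2Nx_l)+O(1/N)$. So $F_N=F'-F''$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:pair}
Suppose that $\mu>1$. There are $a$ with $0<2a<\mu-1$, a non-zero $u\in\cH_{-a}$ and $F\in\cH_{-a-1/2}^d$ such that $\cD^*F=0$ and $F\cdot\overline{\cD u}>0$ on $\R^d\setminus\{0\}$. If some $m_j\ge2$, then $u$ and $F$ can be taken real.
\end{proposition}
\begin{proof}
Since $\mu>1$, we have $d\ge3$. Suppose first that every $m_j=1$. We use a variant of the examples in \cite{DG,F08}. Let $\zeta=x_1+ix_2$ and $s=11/10$, and put
\[
u=\zeta|x|^{-s},\qquad F=(d-s-1)|x|^{-s}(e_1+ie_2)+s|x|^{-s-2}\zeta x.
\]
Here $a=1/20$. Direct computation gives $\operatorname{div}F=0$ and
\[
|x|^{2s}F\cdot\overline{\nabla u}=2(d-s-1)-s(d-2)|\zeta|^2/|x|^2\ge\tfrac9{10}d-2>0.
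\]

Suppose now that $m_j\ge2$ for some $j$, which we fix, and let all functions be real. By Lemma \ref{lem:generic}, we can choose $a$ with $0<2a<\mu-1$ so that, for $u_0=\rho^{-a}$, the field $g=\cD u_0$ vanishes nowhere and the open set $U=\{x\ne0:g_1\cdots g_d\ne0\}$ has full measure. Each component of $U$ is invariant under the dilations $t^E$. Call a ball $O$ admissible if $\overline O\subseteq U$ and the sets $2^{kE}O$, $k\in\mathbb Z$, are disjoint. Put $s=-2a-1$, and let $\mathcal V\subseteq\cH_s$ be the span of the following functions:
\begin{enumerate}[label=(\roman*)]
\item $F\cdot g$, where $F\in\cH^d_{-a-1/2}$ and $\cD^*F=0$;
\item $h[u_0]^{(s)}$, where $h$ is as in Lemma \ref{lem:osc} and $O$ is admissible.
\end{enumerate}

We claim that $\mathcal V$ contains a strictly positive function. Suppose not. By the Hahn-Banach theorem, there is a non-zero positive functional $\ell$, on the continuous functions with the homogeneity of $\cH_s$, which vanishes on $\mathcal V$. The formula $\int f\,d\nu=\ell(f^{(s)})$ defines a non-zero positive Radon measure $\nu$ on $\R^d\setminus\{0\}$, and
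\begin{equation}\label{eq:nu}
\nu(2^ES)=2^{2a+1}\nu(S)
\end{equation}
for Borel sets $S$. We shall reach a contradiction by showing that $\nu=0$.

We first show that $\nu$ vanishes on $U$. Let $O$ be admissible and $k\ne j$; a third index $l$ exists because $d\ge3$. As $\zeta$ is arbitrary in (ii), the distribution $\cD^*(\nu V)-\nu\,\cD^*V$ is zero on $O$. That is,
\[
(-1)^{m_j}[P_j,\nu](g_k\psi)-(-1)^{m_k}[P_k,\nu](g_j\psi)=0\qquad\mbox{for all }\psi\in C_0^\infty(O),
\]
where the brackets are commutators. The left-hand side is a differential operator in $\psi$ with distributional coefficients, and these must all vanish. Since $m_j\ge2$, the derivative $\partial_j^{m_j-1}\psi$ occurs only in the first term, with coefficient $\pm m_jg_k\partial_j\nu$. Hence $\partial_j\nu=0$ on $O$, and the first term vanishes identically. The coefficient of $\partial_k^{m_k-1}\psi$ then gives $\partial_k\nu=0$.

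Thus $\nu$ is a constant multiple of Lebesgue measure on each component of $U$. As $2a+1\ne\mu$, \eqref{eq:nu} forces these constants to be zero.

It remains to exclude a singular measure. Put $\nu_k=g_k\nu$, with no mass at the origin. By \eqref{eq:nu}, $|\nu_k|(B_r)\le Cr^{a+1/2}$ for all $r>0$. Taking $F=((P_l^*\psi)e_k-(P_k^*\psi)e_l)^{(-a-1/2)}$ in (i), with $\psi\in C_0^\infty(\R^d\setminus\{0\})$, we obtain $P_l\nu_k=P_k\nu_l$ away from the origin for all $k,l$. This identity holds on all of $\R^d$, because cutting off a test function on $B_r$ produces an error $O(r^{-1/2}r^{a+1/2})=O(r^a)$. Define
\[
v=\int_0^\infty\sum_l(P_l^*K^0_t)*\nu_l\,dt.
\]
In $L^1$ of a compact set, the integrand is $O(t^{-1/2})$ for $t\le1$ and $O(t^{a-\mu})$ for $t\ge1$. Since $\mu-a>1$, the function $v$ is locally integrable. A change of variables gives $v(2^Ex)=2^{a+1-\mu}v(x)$. Moreover, $K^0_t*\nu_k\to0$ locally uniformly as $t\to\infty$, and so
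\[
P_kv=\int_0^\infty(\cD^*\cD K^0_t)*\nu_k\,dt=\nu_k.
\]
On each component of $U$, then, $P_kv=0$ for all $k$, and $v$ is a polynomial. Its degree of homogeneity $a+1-\mu$ is negative, so this polynomial is zero. Hence $v=0$ almost everywhere and every $\nu_k$ vanishes. As $g$ vanishes nowhere, $\nu=0$. This proves the claim.

We now have $F\in\cH^d_{-a-1/2}$ with $\cD^*F=0$, and finitely many expressions $h_1,\dots,h_m$ as in Lemma \ref{lem:osc} on admissible balls $O_1,\dots,O_m$, such that the conditions
\begin{equation}\label{eq:induct}
F\cdot\cD u+\sum_{k=1}^mh_k[u]^{(s)}>0,\qquad P_ju\ne0\mbox{ on }\overline{O_1}\cup\dots\cup\overline{O_m}
\end{equation}
hold for $u=u_0$. Each $h_k[u]$ depends continuously on $u$ in the $C^n$ norm.

Suppose that a pair $(u,F)$ satisfies \eqref{eq:induct} with $m\ge1$. Apply Lemma \ref{lem:osc} to $u$ and $h_m$, and replace the pair by $(u+\varphi_N^{(-a)},F+F_N^{(-a-1/2)})$. The dilates of $O_m$ are disjoint, so the new product $F\cdot\cD u$ converges to the old one plus $h_m[u]^{(s)}$, uniformly on $\{1\le\rho\le2\}$. For large $N$, the new pair therefore satisfies \eqref{eq:induct} with $m-1$ in place of $m$. After $m$ steps, $F\cdot\cD u>0$.
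\end{proof}

\begin{theorem}\label{thm:counter}
Suppose that $\mu_J>1$. There is a super-semi-elliptic operator $H=\cD^*b\cD$ on $\R^d$, whose coefficients depend only on $y=(x_j)_{j\in J}$ and are smooth for $y\ne0$, such that $e^{-tH}$ is not bounded from $L^2$ to $L^\infty$ for any $t>0$. In particular, \eqref{G} fails. If $m_j\ge2$ for some $j\in J$, the matrix $b$ can be taken real.
\end{theorem}
\begin{proof}
It suffices to treat $J=\{1,\dots,d\}$. In the general case, we add $\sum_{j\notin J}D_j^{2m_j}$ to the example in the variables $y$, and the resulting semigroup is a tensor product.

Take $u$ and $F$ from Proposition \ref{prop:pair}, put $g=\cD u$, and regard $F$ and $g$ as columns. Define
\[
b=\frac{FF^*}{F\cdot\overline g}+\Big(1-\frac{gg^*}{|g|^2}\Big).
\]
Both summands are non-negative Hermitian matrices, and $bg=F$. A vector in the kernel of $b$ is parallel to $g$ and orthogonal to $F$, and so is zero. Since $b$ is smooth away from the origin and $b(2^Ex)=b(x)$, it is bounded and uniformly positive.

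Let $\chi\in C_0^\infty(\R^d)$ equal $1$ near the origin and put $\chi_k(x)=\chi(2^{kE}x)$. The norm of $(\chi_k-\chi_{k+1})u$ in $X^2_0$ is $O(2^{-k(\mu-1-2a)/2})$. Summing over $k\ge0$ shows that $v=\chi u$ belongs to $W(\R^d)$.

Similarly, $\|\chi_k\varphi\|_{X^2_0}=O(2^{-k(\mu-1)/2})$ for each test function $\varphi$, so $C_0^\infty(\R^d\setminus\{0\})$ is dense in $W(\R^d)$. On a punctured neighborhood of the origin, $\cD^*b\cD v=\cD^*F=0$. It follows that $v\in\Dom(H)$ and $Hv\in C_0^\infty(\R^d\setminus\{0\})$. But $v$ is unbounded, so \eqref{eq:bounded} is violated and \eqref{G} fails.

Finally, $\|e^{-tH}\|_{2\to\infty}$ is non-increasing in $t$, and the invariance of $b$ gives $\|e^{-2tH}\|_{2\to\infty}=2^{-\mu/2}\|e^{-tH}\|_{2\to\infty}$. If this norm were finite for one $t$, condition (b) of Theorem \ref{thm:main} would hold, and so would \eqref{G}.
\end{proof}

\noindent Theorems \ref{thm:critical}, \ref{thm:partial} and \ref{thm:counter} together give the following characterization.

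\begin{corollary}
Fix $\mathbf m$ and $J\subseteq\{1,\dots,d\}$.
\begin{enumerate}
\item The estimate \eqref{G} holds for all super-semi-elliptic operators on all open subsets of $\R^d$ if and only if $\mu\le1$.
\item It holds for all super-semi-elliptic operators on $\R^d$ with $\lim_{r_0\to0}\osc_J(a,r_0)=0$ if and only if $\mu_J\le1$.
\end{enumerate}
\end{corollary}

\begin{remark}
When all $m_j=1$, a real matrix $b$ always gives \eqref{G}, by Aronson's theorem \cite{Ar}. Theorem \ref{thm:counter} shows that this is the only choice of orders with $\mu>1$ for which this happens.
\end{remark}

\appendix
\section{Appendix}

We prove the fact about powers of $\rho$ that was used in Proposition \ref{prop:pair}.

\begin{lemma}\label{lem:generic}
For every $a>0$, each function $P_j\rho^{-a}$ vanishes only on a null set. For all but finitely many $a>0$, these functions have no common zero in $\R^d\setminus\{0\}$.
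\end{lemma}
\begin{proof}
Put $t_j=x_j^{2m_j}/\rho(x)$, so that $\sum_jt_j=1$. The chain rule gives $x_j^{m_j}P_j\rho^{-a}=\rho^{-a}p_j(t_j)$, where
\[
p_j(t)=\sum_{k=1}^{m_j}c_{jk}\,a(a+1)\cdots(a+k-1)\,(-t)^k.
\]
The $c_{jk}$ are independent of $a$, and $c_{jm_j}=(2m_j)^{m_j}$. Thus $P_j\rho^{-a}$ is real-analytic away from the origin and is not identically zero on any component of $\R^d\setminus\{0\}$. This proves the first assertion.

At a common zero, each $t_j$ is a root of $p_j$. Consider the product of the numbers $1-\zeta_1-\dots-\zeta_d$, where each $\zeta_j$ runs over the complex roots of $p_j$ with multiplicity. By symmetry in the roots, this product is a rational function of $a$. As $a\to\infty$ all the roots tend to $0$, so the product tends to $1$. It therefore vanishes for only finitely many $a$.
\end{proof}

\end{document}
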